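\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathbf B}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sect}[1]{\vskip1cm\centerline{\sc #1}\vskip0.4cm}
\newcommand{\st}[2]{\vskip0.4cm{\bf #1.} \ {\it #2}\vskip0.4cm}
\newcommand{\pf}{{\bf Proof.} \ }
\newcommand{\eop}{\hfill$\Box$\vskip0.3cm}
\begin{document}

\centerline{\Large\bf Arbitrary Symbols and}
\vskip0.4cm
\centerline{\Large\bf $L^p$-$L^{p'}$ Estimates for Schr\"odinger Equations}

\vskip0.8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\centerline{\bf Abstract}
\vskip0.2cm
We study the solution operator $e^{itP(D)}$ in at most three space dimensions, for any smooth symbol with $\Im P\ge0$. No ellipticity, homogeneity, convexity or finite type is assumed. We prove that its frequency-localized $L^p$-$L^{p'}$ norm is attained on Gaussians, up to a factor $t^\varepsilon$. This determines the critical decay rate, gain of derivatives and Strichartz exponents. It also shows that a power of the Hessian determinant restores the nondegenerate rate for all real symbols on $\R^3$ exactly when $p\ge4/3$.}

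\sect{1. \ Introduction}

Consider the Cauchy problem
\[
\frac{\partial u}{\partial t}=(iP(D)+V)u,\qquad u(0,\cdot)=u_0\in L^p(\R^n).\tag{$*$}
\]
Its $L^p$ theory rests on the mapping properties of $e^{itP(D)}$, and the main difficulty is to understand these when the curvature of $P$ degenerates.

Nondegenerate elliptic symbols were treated by Miyachi [17] and by Balabane and Emami-Rad [2]. Zheng, Yao and Fan [23] allowed vanishing curvature for homogeneous elliptic $P$ with a convex level hypersurface. See [22] for nonconvex hypersurfaces of finite type and [7] for recent work on the convex case. The basic method is to bound the kernel pointwise and interpolate with $L^2$. In general this is not sharp. For $P=(|\xi|^2-1)^2$ near the unit sphere of $\R^3$, the kernel decays like $t^{-1/2}$, and interpolation gives $t^{-1/4}$ from $L^{4/3}$ to $L^4$. The true exponent is $1/2$, which reflects the Stein--Tomas theorem for the sphere.

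The sharp results that we know without convexity concern phases of essentially two variables. Sugimoto [19], Ikromov and Ikromova [10], and Akramov and Ikromov [1] studied classes of symbols on $\R^3$ that are homogeneous of degree one. Ikromov and M\"uller [11] solved the related $L^2$ restriction problem for analytic surfaces in $\R^3$. These works use Newton polyhedra. In three variables Newton polyhedra no longer determine even the decay of the kernel, and sharp results are confined to special classes; see [12] and its references.

We prove that, for $n\le3$ and every smooth symbol, nothing is worse than a Gaussian: the $L^p$-$L^{p'}$ norm can be computed, up to a factor $t^\varepsilon$, by testing on single wave packets. This is an approximate version, for arbitrary symbols, of Lieb's theorem on Gaussian kernels [16]. The proof uses no resolution of singularities. It combines an orthogonality lemma in phase space with a classification of isotropic submanifolds of $\R^6$. We do not obtain the endpoint exponents, and we do not know whether the theorem holds for $n\ge4$.

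The plan is as follows. Section 2 states the main theorem and derives the sharp estimates for $V=0$. Its technical core, Theorem 2.3, is proved in section 3. Section 4 turns the Gaussian test into a condition on volumes, applies it to Strichartz estimates, Hessian weights and potentials, and compares the results with earlier ones.

Throughout, $1\le n\le3$, $1\le p\le2$, $p'$ is the conjugate index, and
\[
\theta=\frac1p-\frac1{p'}.
\]

\sect{2. \ $L^p$-$L^{p'}$ estimates without potentials}

Let $\B$ be the closed unit ball. For an ellipsoid $R=\eta+A\B$ we write $|R|=|\det A|$, and $cR$ is its concentric dilate. Lebesgue measure is denoted by $\mes$. Fix a radial $\psi\in C_c^\infty(\R^n)$ with $0\le\psi\le1$, $\psi=1$ on $\B$ and $\supp\psi\subset2\B$, and put $\psi_R(\xi)=\psi(A^{-1}(\xi-\eta))$. If $a(\xi)=\int e^{is\cdot\xi}d\hat a(s)$, then $\|a\|_A$ is the total variation of $\hat a$. This norm is submultiplicative and affine invariant.

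\st{Definition 2.1}{For a multiplier $\mu$ on $\R^n$ let $N(\mu)$ be the norm of $\mu(D):L^p\to L^{p'}$, and let
\[
G(\mu)=\sup_{A,\eta,x}\ |\det A|^{\theta-1}\Big|\int\mu(\xi)\,e^{ix\cdot\xi-|A^{-1}(\xi-\eta)|^2}d\xi\Big|,
\]
where $A\in GL_n(\R)$ and $\eta,x\in\R^n$.}

\st{Proposition 2.2}{{\rm(a)} $G(\mu)\le CN(\mu)$, $N(\mu)\le C\|\mu\|_{L^{1/\theta}}$ and $N(\mu)\le\|{\cal F}^{-1}\mu\|_{L^{p'/2}}$.

{\rm(b)} $N$ and $G$ are unchanged by translations and modulations of $\mu$. Both are multiplied by $|\det A|^{-\theta}$ when $\mu$ is replaced by $\mu(A\,\cdot)$. Moreover $N(a\mu)\le\|a\|_AN(\mu)$ and $G(a\mu)\le\|a\|_AG(\mu)$.}

\pf For the first inequality, test $\mu(D)$ on $g$ and a translate of $g$, where $\hat g=e^{-|A^{-1}(\xi-\eta)|^2/2}$ and $\|g\|_{L^p}=c|\det A|^{1/p'}$. The other two are the inequalities of Hausdorff--Young and Young. Part (b) follows by changes of variables and superposition. \eop

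For ellipsoids $R,B$ define, with $D_\xi=-i\nabla_\xi$,
\[
\mu_{R,B}=\psi_B(D_\xi)(\psi_R\mu).
\]
Its kernel is supported in $-2B$, and $N(\mu_{R,B})\le CN(\mu)$ by (b). The key estimate is uniform in the coefficients of the symbol.

\st{Theorem 2.3}{Let $d\ge2$ and $0<\varepsilon\le1$. There is a constant $C=C(d,p,\varepsilon)$ with the following property. If $Q$ is a complex polynomial of degree at most $d$ with $\Re Q\le0$ on $\R^n$, and $\mu=e^Q$, then
\[
N(\mu_{\B,\Lambda\B})\le C\big(\Lambda^\varepsilon G(\mu)+\Lambda^{-1/\varepsilon}\big)\quad\text{for }\Lambda\ge2.
\]}

We postpone the proof to section 3 and deduce the main theorem.

\st{Theorem 2.4}{Let $\Omega\subset\R^n$ be open and let $P\in C^\infty(\Omega)$ satisfy $\Im P\ge0$. Let $\chi,\tilde\chi\in C_c^\infty(\Omega)$ with $\tilde\chi=1$ near $\supp\chi$. Then for every $\varepsilon>0$ and $t\ge1$,
\[
C^{-1}G(\chi e^{itP})\le\|e^{itP(D)}\chi(D)\|_{L^p\text{-}L^{p'}}\le C\big(t^\varepsilon G(\tilde\chi e^{itP})+t^{-1/\varepsilon}\big).
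\]
The constant is uniform for $P$ in a bounded subset of $C^\infty(\Omega)$.}

\pf Only the upper bound, for large $t$, needs proof. After multiplying $P$ by a nonnegative cutoff, assume $P\in C_c^\infty(\R^n)$. Fix a small $\delta>0$ and an integer $L$ with $2L\delta\ge2+1/\delta$. Let $P_\eta$ be the Taylor polynomial of $P$ at $\eta$ of degree $2L-1$, and put
\[
W_\eta(\xi)=|t^\delta(\xi-\eta)|^{2L},\qquad Q_\eta=itP_\eta-W_\eta,\qquad\mu_\eta=e^{itP-W_\eta}.
\]
On all of $\R^n$ we have
\[
t|P-P_\eta|\le Ct^{-1-1/\delta}W_\eta.\tag{2.1}
\]
Hence $\Re Q_\eta\le-W_\eta/2$, and $\mu_\eta-e^{Q_\eta}=O(t^{-1/\delta})$ in $L^1\cap L^\infty$.

Let $K_0$ be a compact neighborhood of $\supp\chi$ in the interior of $\{\tilde\chi=1\}$. Up to errors that decay faster than any power of $t$ in $L^1\cap L^\infty$,
\[
\chi e^{itP}=ct^{n\delta}\int_{K_0}\chi\mu_\eta\,d\eta,\qquad\mu_\eta=\tilde\chi\mu_\eta,\qquad\mu_\eta=(\mu_\eta)_{\eta+\B,\,t^2\B}\qquad(\eta\in K_0).
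\]
The last relation holds because the derivatives of $\mu_\eta$ of order $l$ are $O(t^l)$. Theorem 2.3 with $\Lambda=t^2$ now gives
\[
N(\chi e^{itP})\le Ct^{(n+2)\delta}\Big(\sup_{\eta\in K_0}G(e^{Q_\eta})+t^{-1/\delta}\Big).\tag{2.2}
\]
Since $\|e^{-W_\eta}\|_A$ is a constant, $G(e^{Q_\eta})\le C(G(\tilde\chi e^{itP})+t^{-1/\delta})$. Take $\delta$ small in terms of $\varepsilon$. \eop

The first consequence identifies the critical number of derivatives for every polynomial symbol. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\st{Corollary 2.5}{Let $P$ be a polynomial with $\Im P\ge0$ on $\R^n$, and let $s_0=\sup\{s\,|\ G(\langle\xi\rangle^se^{iP})<\infty\}$. Then $\langle D\rangle^se^{iP(D)}$ is bounded from $L^p$ to $L^{p'}$ for $s<s_0$, and unbounded for $s>s_0$.}

\pf The second assertion is Proposition 2.2(a). Let $s<s_1<s_0$ and let $m\ge1$ bound the degree of $P$. Take $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ and put $\varphi_j=\varphi(2^{-j}\cdot)$. The polynomials $2^{-jm}P(2^j\cdot)$, $j\ge0$, form a bounded set. Theorem 2.4 with $t=2^{jm}$ and Proposition 2.2(b) give
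\[
N(\varphi_j\langle\xi\rangle^se^{iP})\le C2^{js}\big(2^{jm\varepsilon-js_1}+2^{jn\theta-jm/\varepsilon}\big).
\]
For small $\varepsilon$ this is summable over a dyadic partition of unity. \eop

For real $P\in C^\infty(\Omega)$ define
\[
\gamma_p=\sup\{\gamma\,|\ G(\chi e^{itP})=O(t^{-\gamma})\text{ as }t\to\infty,\text{ for all }\chi\in C_c^\infty(\Omega)\}.
\]
By Theorem 2.4 the same number results if $G$ is replaced by $N$. So $\gamma_p$ is the critical decay exponent of $e^{itP(D)}$.

\st{Corollary 2.6}{Let $P$ be real, smooth on $\Omega=\R^n\setminus\{0\}$ and homogeneous of degree $m>0$. The estimate
\[
\||D|^se^{itP(D)}\|_{L^p\text{-}L^{p'}}\le C|t|^{-(n\theta+s)/m}\quad\text{for }t\ne0
\]
holds if $0<n\theta+s<m\gamma_p$, and fails if $n\theta+s>m\gamma_p$.}

\pf By scaling and conjugation take $t=1$. For $0<\gamma<\gamma_p$ and $j\in{\bf Z}$,
\[
N(\varphi_j|\xi|^se^{iP})\le C2^{j(n\theta+s)}\min(1,2^{-jm\gamma}).
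\]
This is summable when $0<n\theta+s<m\gamma$. Conversely, if the estimate holds, multiplication by $\chi|\xi|^{-s}$ shows that $\gamma_p\ge(n\theta+s)/m$. \eop

\sect{3. \ The proof of Theorem 2.3}

We argue by contradiction. From a sequence of counterexamples we construct a seminorm on phase space which records where the operator norm is carried. Its support lies on a Lagrangian variety. We then show that the support is empty, by cutting the variety into pieces which are disjoint both in frequency and in space.

Induction over affine rescalings is familiar from decoupling theory [6, 15], and the seminorm is modeled on defect measures [8]. The first lemma extends the usual orthogonality of frequency boxes (cf. [20]) by the interpolation device of the Stein--Tomas theorem. It holds in every dimension.

\st{Lemma 3.1}{Let $T_\tau$ be finitely many convolution operators with bounded kernels supported in $z_\tau+E_\tau$, where the $E_\tau$ are ellipsoids centered at $0$. Let $\Pi_\tau$ be convolution with $\phi_\tau\in L^1$. Suppose that
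\[
\sum_\tau|\hat\phi_\tau|^2\le A_0,\qquad\sum_\tau|\phi_\tau|*|\phi_\tau|*1_{z_\tau+3E_\tau}\le A_1.
\]
Then
\[
\Big\|\sum_\tau\Pi_\tau T_\tau\Pi_\tau\Big\|_{L^p\text{-}L^{p'}}\le2^{n/2}A_0^{1-\theta}A_1^\theta\max_\tau\|T_\tau\|_{L^p\text{-}L^{p'}}.
\]}

\pf Put $f_\tau=\Pi_\tau f$ and $g_\tau=\Pi_\tau^{\,t}g$, where $\Pi_\tau^{\,t}$ is the transpose. Write $f_\tau$ as $(\mes E_\tau)^{-1}\int f_\tau1_{y+E_\tau}dy$ and use the support of the kernel. This gives
\[
\Big|\sum_\tau\int g_\tau T_\tau f_\tau\Big|\le I_p\max_\tau\|T_\tau\|_{L^p\text{-}L^{p'}},
\]
where
\[
I_p=\sum_\tau\int\|f_\tau\|_{L^p(y+E_\tau)}\|g_\tau\|_{L^p(y+z_\tau+2E_\tau)}\frac{dy}{\mes E_\tau}.
\]
The inequalities of Cauchy--Schwarz and Plancherel give $I_2\le2^{n/2}A_0\|f\|_2\|g\|_2$. Integrating first in $y$,
\[
I_1\le\sum_\tau\iint|f_\tau(x)||g_\tau(x')|1_{z_\tau+3E_\tau}(x'-x)\,dxdx'\le A_1\|f\|_1\|g\|_1.
\]
Now $I_p$ is the $L^1_{\tau,y}(L^p_{x,x'})$ norm of
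\[
f_\tau(x)g_\tau(x')1_{y+E_\tau}(x)1_{y+z_\tau+2E_\tau}(x'),
\]
which is bilinear in $(f,g)$. Bilinear complex interpolation [5] finishes the proof. \eop

The second lemma is a nonstationary phase estimate which needs no upper bound on the phase.

\st{Lemma 3.2}{Let $L\ge1$ and let $\Phi$ be a polynomial of degree at most $d$. Suppose that $|\nabla\Phi|\ge L$ on the unit ball of $\C^n$ and that $\Re\Phi(w)\le-L|w|^2$ on $\R^n$. Then $|\int_{\R^n}e^\Phi dw|\le C_de^{-L/8}$.}

\pf It suffices to integrate over the real ball $\Delta=\frac12\B$. Let
\[
X=\{w\in\C^n\,|\ |w|\le1,\ \Re\Phi(w)\le-L/4\}.
\]
Then $\partial\Delta\subset X$. Move each $w\in\Delta$ along the field $-\overline{\nabla\Phi}/|\nabla\Phi|^2$ for the time $\max(0,\Re\Phi(w)+L/4)$. This decreases $\Phi$ at unit rate, moves points by at most $1/4$ and fixes $\partial\Delta$. Hence the cycle $\partial\Delta$ is a boundary in $X$.

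The pair $(X,\partial\Delta)$ is semialgebraic, with complexity bounded in terms of $d$. It therefore has a semialgebraic triangulation whose complexity and number of simplices are so bounded [4, Chapter 5]. Only finitely many simplicial pairs occur, so $\partial\Delta=\partial\Delta'$ for a simplicial chain $\Delta'$ in $X$ with bounded coefficients. Its simplices are $n$-dimensional semialgebraic sets of bounded complexity in the unit ball, so they have bounded volume by the Cauchy--Crofton formula. The form $e^\Phi dw_1\wedge\cdots\wedge dw_n$ is exact on $\C^n$. By Stokes' formula for semialgebraic chains [9], its integrals over $\Delta$ and $\Delta'$ agree, and the latter is $O(e^{-L/4})$. \eop

\vskip0.2cm
{\bf Step 1. Extremal ellipsoids.} \ For $R=\eta+A\B$ and $B=y+A'\B$, let $\lambda_1\ge\cdots\ge\lambda_n$ be the singular values of $A^TA'$, and let $v=|R||B|=\lambda_1\cdots\lambda_n$. An affine change of variables and a modulation bring the pair to the form $(\B,\lambda\B)$, where $\lambda={\rm diag}(\lambda_i)$. These operations preserve the class of multipliers $e^Q$. For $\mu=e^Q$ and $\lambda_n\ge1$,
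\[
N(\mu_{R,B})\le C|R|^\theta,\qquad N(\mu_{R,B})\le Cv\,G(\mu).\tag{3.1}
\]
To see the second bound, take $R=\B$. Since $\|\psi e^{|\xi|^2}\|_A<\infty$, the kernel of $\mu_{R,B}$ is bounded by $CG(\mu)$. Its support has measure at most $Cv$, so Young's inequality applies.

Suppose that Theorem 2.3 fails. Then there are $\mu_j=e^{Q_j}$ and $\Lambda_j$ with
\[
N((\mu_j)_{\B,\Lambda_j\B})>j\big(\Lambda_j^\varepsilon G(\mu_j)+\Lambda_j^{-1/\varepsilon}\big).
\]
By (3.1), $\Lambda_j\to\infty$. We usually omit the index $j$ on $\Lambda$, $\lambda$, $v$ and $\rho$ below. Put $\varepsilon_0=\varepsilon/(2n)$ and $\rho=\Lambda^{\varepsilon_0}$. Consider all pairs with
\[
\lambda_n\ge\rho,\qquad|R|\le1,\qquad v\le\Lambda^n.
\]
They include $(\B,\Lambda\B)$, and $v^{-\varepsilon_0}N((\mu_j)_{R,B})$ is bounded on them. Choose a pair $(R_j,B_j)$ at which this quantity is at least half of its supremum. Then
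\[
N((\mu_j)_{R_j,B_j})\ge\frac j2\big(\rho^nG(\mu_j)+\Lambda^{-\varepsilon/2-1/\varepsilon}\big).
\]
By (3.1), this pair has $v/\rho^n\to\infty$, and so $\lambda_1/\rho\to\infty$.

Bring the pair to the form $(\B,\lambda\B)$, and keep the names $\mu_j$, $Q_j$. This multiplies $N$ by $|R_j|^{-\theta}\ge1$. From now on $\lambda$ and $v$ refer to this pair. With $F_j=N((\mu_j)_{\B,\lambda\B})$ and a fixed $M_0$ we have
\[
\lambda_n\ge\rho\to\infty,\qquad\lambda_1/\rho\to\infty,\qquad v\le\rho^{M_0},\qquad F_j\ge\rho^{-M_0}.\tag{3.2}
\]
If a pair $(R,B)$ has $|R|\le1$, $|R||B|\le v$ and all singular values at least $\rho$, then by extremality
\[
N((\mu_j)_{R,B})\le2(|R||B|/v)^{\varepsilon_0}F_j.\tag{3.3}
\]

Passing to a subsequence, let $\lambda_i/\lambda_1\to c_i$, where $c_i>0$ exactly for $i\le k$. Thus $1\le k\le3$. Consider the complex graphs
\[
Y_j=\{(\zeta,-i\lambda^{-1}\nabla Q_j(\zeta))\,|\ \zeta\in\C^n\}\subset\C^{2n}.
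\]
Their degrees are bounded, so their volumes are locally bounded. By Bishop's compactness theorem [24, \S\S15--16], a subsequence converges as currents to a holomorphic chain with positive multiplicities. It also converges, locally in the Hausdorff sense, to the support $Y$ of this chain. The set $Y$ is empty or analytic of pure dimension $n$.

The form $\sum(\lambda_i/\lambda_1)dx_i\wedge d\xi_i$ vanishes on $Y_j$. Passing to the limit in the currents,
\[
\omega=\sum_{i\le k}c_i\,dx_i\wedge d\xi_i
\]
vanishes on the regular part of $Y$. By Whitney's condition (a), it vanishes on every stratum of a Whitney stratification of $Y$ [21].

\vskip0.3cm
{\bf Step 2. A seminorm.} \ For $\sigma\in C_c^\infty(\R^{2n})$ put
\[
\Op(\sigma)\mu_j(\xi)=(2\pi)^{-n}\iint e^{i(\xi-\xi')\cdot y}\sigma(\xi',\lambda^{-1}y)\mu_j(\xi')\,d\xi'dy,
\]
\[
\|\sigma\|_j=F_j^{-1}N(\Op(\sigma)\mu_j),\qquad\nu(\sigma)=\limsup_{j\to\infty}\|\sigma\|_j.
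\]
Then $\Op(\psi_R\otimes\psi_B)\mu_j=(\mu_j)_{R,\lambda B}$, so $\nu(\psi\otimes\psi)=1$.

Let $\sigma^s(\xi,x)=\sigma(\xi,x+\lambda^{-1}s)$. A change of variables gives
\[
\Op(e^{is\cdot\xi}\sigma)\mu_j=e^{is\cdot\xi}\Op(\sigma^s)\mu_j.
\]
A factor $e^{is'\cdot x}$ in the symbol only translates the multiplier. Therefore
\[
\|e^{i(s\cdot\xi+s'\cdot x)}\sigma\|_j=\|\sigma^s\|_j.\tag{3.4}
\]
By (3.3), every translate $\Psi$ of $\psi\otimes\psi$ has $\|\Psi\|_j\le2$. If $\sigma=\sigma\Psi$, expanding $\sigma$ in a Fourier integral and using (3.4) gives $\|\sigma\|_j\le2\|\sigma\|_A$. By a partition of unity, $\|\sigma\|_j\le C\|\sigma\|_A$ in general, with $C$ depending only on the diameter of $\supp\sigma$.

So $\nu$ is a finite seminorm. Also, $\|\sigma^s-\sigma\|_j$ is bounded uniformly in $s$ and $j$, and tends to $0$ for each $s$. Fourier expansion and dominated convergence now give the first two of the following properties.

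\vskip0.2cm
(i) \ $\nu(a\sigma)\le\|a\|_A\,\nu(\sigma)$ for smooth $a$ on $\R^{2n}$.

(ii) \ If $a\in C_c^\infty(\R^n)$ and $a(\xi)\sigma=\sigma$, then $N((1-a)\Op(\sigma)\mu_j)=o(F_j)$.

(iii) \ Let $R=\xi_0+{\rm diag}(A_1,I)\B$ and $B=x_0+{\rm diag}(A_2,I)\B$, where $A_1,A_2$ are fixed invertible $k\times k$ matrices and $|R|,|B|\le1$. Then $\nu(\psi_R\otimes\psi_B)\le2(|R||B|)^{\varepsilon_0}$.

\vskip0.2cm
Property (iii) follows from (3.3). Indeed, the singular values of the pair $(R,\lambda B)$ are $\lambda_{k+1},\dots,\lambda_n$ together with $k$ numbers comparable to $\lambda_1$. By (3.2) they are at least $\rho$ for large $j$.

Let $S\subset\R^{2n}$ be the support of $\nu$. This is the complement of the union of all open sets $U$ such that $\nu$ vanishes on $C_c^\infty(U)$. By a partition of unity, $\nu(\sigma)=0$ when $\supp\sigma$ misses $S$. In particular $S\ne\emptyset$.

\vskip0.3cm
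{\bf Step 3. $S$ is contained in $Y$.} \ Let $(\xi_0,x_0)\in\R^{2n}\setminus Y$. There is $r>0$ such that, for large $j$, the set $Y_j$ misses $\{|\zeta-\xi_0|\le3r,\ |z-x_0|\le5r\}$. Take cutoffs $a$ and $b$ equal to $1$ near $\xi_0$ and $x_0$, supported within distance $r$ of these points. For $|\lambda^{-1}y-x_0|\le r$ write
\[
\int a\mu_je^{-iy\cdot\xi}d\xi=c\rho^{n/2}\iint a(\xi)\mu_j(\xi)e^{-iy\cdot\xi-\rho|\xi-\eta|^2}d\xi d\eta.
\]
Since $|\mu_j|\le1$, the region $|\eta-\xi_0|>2r$ contributes $O(\rho^{-M})$ for every $M$. In the remaining region expand $a$ in exponentials $e^{is\cdot\xi}$. The frequencies $|s|>r\rho$ again contribute $O(\rho^{-M})$. For $|s|\le r\rho$, substitute $\xi=\eta+rw$. We obtain the integral of $e^\Phi$, where
\[
\Phi(w)=Q_j(\eta+rw)-i(y-s)\cdot(\eta+rw)-\rho r^2\,w\cdot w.
\]
Here $|\lambda^{-1}(y-s)-x_0|\le2r$. For complex $|w|\le1$, the choice of $r$ gives $|\nabla Q_j(\eta+rw)-i(y-s)|\ge3r\rho$, and hence $|\nabla\Phi|\ge\rho r^2$. So Lemma 3.2 applies with $L=\rho r^2$.

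Thus the kernel of $\Op(a\otimes b)\mu_j$ is $O(\rho^{-M})$ for every $M$, and its support has measure $O(v)$. By Young's inequality and (3.2), $\nu(a\otimes b)=0$. By (i), $(\xi_0,x_0)\notin S$.

\vskip0.3cm
{\bf Step 4. The geometry of $S$.} \ Consider pairs $(O,M)$ where $O\subset\C^{2n}$ is open, $M\subset O$ is a connected real analytic submanifold, $\omega$ vanishes on $M$, and $\emptyset\ne S\cap O\subset M$. Such pairs exist: localize a stratum of $Y$ of the largest dimension among those meeting $S$. Choose a pair with $\dim M$ minimal. We may shrink it around any point of $S\cap O$.

We claim that an analytic function $g\not\equiv0$ on $M$ cannot vanish on $S\cap O$. Suppose it does, and work in a coordinate patch around a point of $S$. Let $l$ be the largest integer such that all derivatives of $g$ of order at most $l$ vanish on $S$ in the patch. Some derivative of order $l$ has nonzero differential at a point of $S$. Near that point its zero set is a smaller admissible $M$, a contradiction. We therefore have the following alternative.

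\vskip0.2cm
(A) \ {\it An analytic function on $M$ either vanishes identically or, after shrinking, vanishes nowhere.}

\vskip0.2cm
The claim also shows that $M\subset\R^{2n}$. Let $\pi$ be the projection onto the coordinates $(\xi_i,x_i)_{i\le k}$. By (A) we may assume that $\pi$ has constant rank on $M$ and that $Y'=\pi(M)$ is an analytic submanifold of $\R^k\times\R^k$. It is isotropic for the symplectic form $\omega$, so $\dim Y'\le k$. The next lemma is the only place where $n\le3$ is used.

\st{Lemma 3.3}{After shrinking, there are a point $y_0\in S\cap O$ and immersions $\Xi(\beta,u)$, $X(\beta,w)$ into $\R^k$, defined near the origin, with these properties.

{\rm(a)} $\Xi$ is affine in $u$, $X$ is affine in $w$, and $\dim u+\dim w<2k$.

{\rm(b)} Each point of $Y'$ near $\pi y_0$ equals $(\Xi(\beta,u),X(\beta,w))$, with parameters that tend to $0$ as the point tends to $\pi y_0$.

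Any of the three groups of variables may be absent.}

\pf Here $\xi,x\in\R^k$, and orthogonality refers to $\langle x,\xi\rangle=\sum c_ix_i\xi_i$. By (A), we may assume that the projections of $Y'$ to the $\xi$ and $x$ spaces have constant ranks $r,r'$, connected fibers, and images that are manifolds $Z,Z'$. Let $l=\dim Y'$. The fiber $Y_\xi\subset Z'$ over $\xi$ has dimension $a=l-r$, and the fiber $Y^x\subset Z$ over $x$ has dimension $b=l-r'$. Clearly $a+b\le l$. By isotropy, for $(\xi,x)\in Y'$,
\[
Y_\xi\subset x+(T_\xi Z)^\perp,\qquad Y^x\subset\xi+(T_xZ')^\perp.\tag{3.5}
\]
If $Z$ lies in a hyperplane, no $\beta$ is needed: let $\Xi$ parametrize the hyperplane and $X$ the whole space. The same applies to $Z'$. So assume that neither lies in a hyperplane. Then $r,r'\ge1$.

{\it Case 1: $b=0$.} (The case $a=0$ is symmetric.) The fibers $Y_\xi$ foliate $Z'$. Suppose they are open subsets of affine subspaces. Then let $\Xi(\beta)$ parametrize $Z$, and let $X(\beta,\cdot)$ parametrize the fiber over $\Xi(\beta)$. This covers $a=0$, and by (3.5) it also covers $l=k$.

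The only remaining possibility is $k=3$, $l=2$, $r=a=1$. Then $Z$ is a curve $\Xi(\beta)$, and the fibers lie in planes $\langle x,\Xi'(\beta)\rangle=h(\beta)$. Apply (A) to the function $\langle x,\Xi''(\beta)\rangle-h'(\beta)$. If it vanishes nowhere, the planes locally foliate $\R^3$, and we let $X(\beta,\cdot)$ parametrize them. Suppose it vanishes identically. Since $Z$ is not a line, (A) allows us to assume that $\Xi'$ and $\Xi''$ are independent. The fibers then satisfy two independent linear equations. So they are segments, a situation already treated.

{\it Case 2: $a,b\ge1$.} If $l=a+b$, then $r=b$ and $Y^x$ is open in $Z$. By (3.5) and analyticity $Z$ would lie in a hyperplane. Hence $k=l=3$, $a=b=1$ and $r=r'=2$. By (3.5), $Y_\xi$ and $Y^x$ are segments. Their directions are the unit normals $e(\xi)$ of $Z$ and $e'(x)$ of $Z'$.

Fix $\xi$. The segments $Y^x$, $x\in Y_\xi$, pass through $\xi$ and lie in $Z$, so they lie in the plane $\xi+T_\xi Z$. If their direction varied with $x$, they would fill an open part of this plane, and $Z$ would be planar. Thus $e'$ is constant on each $Y_\xi$. Take a curve $(\xi(\beta),x(\beta))$ in $Y'$ transversal to the span of the two fibers, and put
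\[
\Xi=\xi(\beta)+u\,e'(x(\beta)),\qquad X=x(\beta)+w\,e(\xi(\beta)).
\]
By the constancy of $e'$, the map $(\Xi,X)$ takes values in $Y'$, and so it is a chart of $Y'$. Both projections have rank $2$, so $\Xi$ and $X$ are immersions. \eop

{\bf Step 5. The contradiction.} \ We show that $y_0\notin S$. Fix a small $r_0>0$ and let $0<\delta<r_0$. Let $\beta_\tau$ run through the points of the lattice of mesh $\delta$ with $|\beta_\tau|\le2r_0$. If $\beta$ is absent there is a single $\tau$.

Let $R'_\tau\subset\R^k$ be the ellipsoid centered at $\Xi(\beta_\tau,0)$ with semiaxes $C_1r_0$ along the affine space $\Xi(\beta_\tau,\cdot)$, and $C_1\delta$ in the directions normal to it for the Euclidean structure. Define $B'_\tau$ from $X$ in the same way. Choose $C_1$, depending only on $\Xi$ and $X$, so that the sets $\frac13R'_\tau\times\frac13B'_\tau$ contain all points $(\Xi,X)$ with $|\beta|,|u|,|w|\le r_0$. Then take $r_0$ so small that $C_1r_0\le1$ and that $\Xi$, $X$ are bi-Lipschitz on a sufficiently large multiple of this parameter range.

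Extend $R'_\tau,B'_\tau$ to ellipsoids $R_\tau,B_\tau\subset\R^n$ as in (iii), centered at the coordinates of $y_0$ in the last $n-k$ variables. With constants independent of $\delta$, we have $|R_\tau||B_\tau|\le C\delta$ by Lemma 3.3(a), and
\[
7R_\tau\cap7R_{\tau'}=\emptyset,\quad7B_\tau\cap7B_{\tau'}=\emptyset\qquad\text{if }|\beta_\tau-\beta_{\tau'}|\ge C_2\delta.\tag{3.6}
\]

Order the indices and put
\[
\Psi_\tau=\psi_{R_\tau}\otimes\psi_{B_\tau},\qquad\sigma_\tau=\Psi_\tau\prod_{\tau'<\tau}(1-\Psi_{\tau'}).
\]
By (3.6), only boundedly many factors differ from $1$ on $\supp\Psi_\tau$. So (i) and (iii) give $\nu(\sigma_\tau)\le C\delta^{\varepsilon_0}$. By Lemma 3.3(b) there is a neighborhood $U$ of $y_0$, independent of $\delta$, such that $\sum\sigma_\tau=1-\prod(1-\Psi_\tau)$ equals $1$ near $S\cap U$.

Split the indices into boundedly many families in which the $\beta_\tau$ are $C_2\delta$-separated, and fix one family. Let $T_\tau$ have the multiplier $\Op(\sigma_\tau)\mu_j$. Its kernel is supported in $-\lambda(2B_\tau)$. Let $\Pi_\tau=\psi_{2R_\tau}(D)$, with kernel $\phi_\tau$. By (ii), $T_\tau-\Pi_\tau T_\tau\Pi_\tau$ has norm $o(F_j)$.

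The multipliers $\psi_{2R_\tau}$ have disjoint supports. The functions $\phi_\tau$ do not depend on $j$ and $\|\phi_\tau\|_{L^1}$ is an absolute constant. Since $\lambda_n\to\infty$, it follows that
\[
|\phi_\tau|*|\phi_\tau|*1_{-\lambda(6B_\tau)}\le C1_{-\lambda(7B_\tau)}+o(1)
\]
uniformly on $\R^n$. For fixed $\delta$ the number of indices is fixed. So, for large $j$, Lemma 3.1 applies with $A_0=1$ and $A_1=C$. Summing over the families,
\[
\nu\Big(\sum_\tau\sigma_\tau\Big)\le C\max_\tau\nu(\sigma_\tau)\le C\delta^{\varepsilon_0}.
\]

Let $\sigma\in C_c^\infty(U)$. The support of $\sigma(1-\sum\sigma_\tau)$ misses $S$, so (i) gives $\nu(\sigma)\le C\|\sigma\|_A\delta^{\varepsilon_0}$. Letting $\delta\to0$, we get $\nu(\sigma)=0$. Hence $y_0\notin S$. This contradiction proves Theorem 2.3. \eop

The conclusion of Lemma 3.3 can fail for $k=4$. Consider the pairs
\[
\xi=(u_2,u_1,u_1u_2,u_1^2),\quad x=(2y_1,2y_1y_2,2y_2,y_2^2)\quad\text{with }y_1+y_2u_1+u_2=0.
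\]
They form an isotropic manifold, because $\xi\cdot x+u_2^2+y_1^2=(y_1+y_2u_1+u_2)^2$ identically. Neither projection lies in a hyperplane, and a function of $\xi$ which is also a function of $x$ on this manifold is locally constant. Higher dimensions therefore need a further idea.

\sect{4. \ Volume conditions, curvature and potentials}

For a compact set $K\subset\Omega$ and $\Delta>0$ define
\[
{\cal K}_K(\Delta)=\sup_{R,\ell}\ |R|^{\theta-1}\mes\{\xi\in K\cap R\,|\ |P(\xi)-\ell(\xi)|\le\Delta\},
\]
where $R$ runs over ellipsoids and $\ell$ over real affine functions. For real $P$ this measures the worst Knapp example on the graph of $P$; compare Oberlin's condition [18].

We use the stationary set theorem [3, Theorem 1.1] in the following form. If $\Phi$ is a real polynomial and $E$ is a bounded semialgebraic set, then
\[
\Big|\int_Ee^{i\Phi}d\xi\Big|\le C\sup_{c\in\R}\mes\{\xi\in E\,|\ |\Phi(\xi)-c|\le1\},\tag{4.1}
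\]
where $C$ depends only on the degree of $\Phi$ and the complexity of $E$. In [3] this is stated for semialgebraic phases on a cube. To obtain (4.1), extend the phase by $T\xi_1$ to the rest of a cube containing $E$, and let $T\to\infty$.

\st{Theorem 4.1}{Let $P$ and $\chi$ be as in Theorem 2.4, and let $K\subset\Omega$ be a compact neighborhood of $\supp\chi$. Then, with the same uniformity,
\[
N(\chi e^{itP})\le C\big(t^\varepsilon{\cal K}_K(t^{\varepsilon-1})+t^{-1/\varepsilon}\big)\quad\text{for }t\ge1.
\]}

\pf Use (2.2), with $K_0$ in the interior of $K$. The integrands defining $G(e^{Q_\eta})$ have the form $e^{i\Phi-W}$, where
\[
\Phi=t\Re P_\eta+x\cdot\xi,\qquad W=t\Im P_\eta+W_\eta+|A^{-1}(\xi-\eta')|^2.
\]
By (2.1), $W\ge t\Im P+\frac12W_\eta+|A^{-1}(\xi-\eta')|^2$. Write $e^{-W}=\int_0^\infty e^{-s}1_{\{W\le s\}}ds$ and apply (4.1) to $\{W\le s\}$.

If $s\le t^\delta$ and $t$ is large, the set $\{W\le s,\ |\Phi-c|\le1\}$ lies in $K\cap(\eta'+\sqrt sA\B)$. On it $|P-\ell|\le3t^{\delta-1}$ for a real affine $\ell$. Its measure is therefore at most ${\cal K}_K(3t^{\delta-1})(s^{n/2}|\det A|)^{1-\theta}$.

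If $s>t^\delta$, then
\[
\mes\{W\le s\}\le Cs^{n/2}\min(1,|\det A|)\le Cs^{n/2}|\det A|^{1-\theta}.
\]
Integrating in $s$ gives $G(e^{Q_\eta})\le C({\cal K}_K(3t^{\delta-1})+t^{-1/\delta})$. Take $\delta$ small. \eop

From now on $P$ is real. Let $\kappa_p$ be the supremum of the $\gamma$ such that ${\cal K}_K(\Delta)=O(\Delta^\gamma)$ as $\Delta\to0$, for every compact $K\subset\Omega$. Choosing $\ell$ with $\nabla\ell\ne\nabla P$ at some point shows that $\kappa_p\le1$.

\st{Corollary 4.2}{{\rm(a)} $\min(\gamma_p,1)=\kappa_p$.

{\rm(b)} Let $2<q<\infty$. The estimate
\[
\|e^{itP(D)}\chi(D)u_0\|_{L^q(\R,L^{p'})}\le C\|u_0\|_{L^2}
\]
holds for all $\chi\in C_c^\infty(\Omega)$ if $2/q<\kappa_p$. It fails for some $\chi$ if $2/q>\kappa_p$.}

\pf (a) Theorem 4.1 gives $\gamma_p\ge\kappa_p$. Conversely, let $0<\gamma<\min(\gamma_p,1)$. Take a Schwartz function $h\ge1_{[-1,1]}$ and a cutoff $\chi\ge1_K$. For $R=\eta+A\B$, the measure in the definition of ${\cal K}_K(\Delta)$ is at most
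\[
e\int\chi\,e^{-|A^{-1}(\xi-\eta)|^2}h\Big(\frac{P-\ell}\Delta\Big)d\xi\le C|R|^{1-\theta}\int|\hat h(s)|\,|s/\Delta|^{-\gamma}ds\le C|R|^{1-\theta}\Delta^\gamma.
\]

(b) If $2/q<\kappa_p$, then $t\mapsto N(|\chi|^2e^{itP})$ belongs to $L^{q/2}(\R)$. The $TT^*$ argument and Young's inequality give the estimate. Conversely, its dual form is
\[
\int|\chi(\xi)|^2|\hat F(P(\xi),\xi)|^2d\xi\le C\|F\|^2_{L^{q'}(\R,L^p)}.
\]
Take $\hat F(\tau,\xi)=\exp(-|A^{-1}(\xi-\eta)|^2-\Delta^{-2}(\tau-\ell(\xi))^2)$. Then $F$ has norm $c\Delta^{1/q}|\det A|^{1/p'}$, so ${\cal K}_K(\Delta)\le C\Delta^{2/q}$. \eop

Let $H=\det\nabla^2P$. Where $H\ne0$, the decay rate is $t^{-n\theta/2}$. Kenig, Ponce and Vega [13] used powers of $|H|$ to retain this rate for certain classes of symbols. The next theorem finds the range of $p$ in which this works for all symbols. For $n=3$ it is $4/3\le p<2$.

\st{Theorem 4.3}{Let $0<\theta\le2/(n+1)$. For every real $P\in C^\infty(\Omega)$, $\chi\in C_c^\infty(\Omega)$ and $\varepsilon>0$,
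\[
\big\|\,|H(D)|^{\theta/2}\chi(D)e^{itP(D)}\big\|_{L^p\text{-}L^{p'}}\le Ct^{-n\theta/2+\varepsilon}\quad\text{for }t\ge1.
\]
If $n=2,3$ and $\theta>2/(n+1)$, this fails for $P=(|\xi|^2-1)^2$.}

\pf Let $f$ be a real polynomial of bounded degree and let $L,\Theta>0$. Slicing along the coordinate lines shows that $\{|f|\le1,\ |\nabla f|\ge L\}\cap\B$ has measure at most $C/L$. By B\'ezout's theorem and the change of variables $\nabla f$, the set $\{|\nabla f|\le L,\ |\det\nabla^2f|\ge\Theta\}$ has measure at most $CL^n/\Theta$. Taking $L=\Theta^{1/(n+1)}$,
\[
\mes\{\xi\in\B\,|\ |f|\le1,\ |\det\nabla^2f|\ge\Theta\}\le C\min(1,\Theta^{-1/(n+1)})\le C\Theta^{-\theta/2}.
\]

Fix a small $\delta>0$ and a compact neighborhood $K\subset\Omega$ of $\supp\chi$, and let $t$ be large. Cover $K$ by $O(t^{n\delta})$ cubes of side $t^{-\delta}$. On each cube replace $P$ by a Taylor polynomial $P_1$ of degree so high that $|P-P_1|$ and $|H-\det\nabla^2P_1|$ are at most $t^{-n-1}$. Apply the last inequality to $(P_1-\ell)/(2\Delta)$, after mapping $R$ onto $\B$. For $\Delta\ge1/t$ and $2^j\le t^n$ we obtain
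\[
\mes\{\xi\in K\cap R\,|\ |P-\ell|\le\Delta,\ 2^j|H|\ge\tfrac18\}\le Ct^{n\delta}2^{j\theta/2}\Delta^{n\theta/2}|R|^{1-\theta}.\tag{4.2}
\]

Write $|H|^{\theta/2}=\sum_j2^{-j\theta/2}\varphi(2^jH)$, where $\varphi$ is smooth and supported in $\{1/2\le|y|\le2\}$. The terms with $2^j>t^n$ have sum $O(t^{-n\theta/2})$, and Proposition 2.2(a) disposes of them. There are $O(\log t)$ other nonzero terms. For one of them put $w=2^jH$. Up to an error smaller than any power of $t$,
\[
\varphi(w)=\pi^{-1/2}t^\delta\int_{1/4\le|c|\le4}\int_{|s|\le t^\delta}e^{isw-t^{2\delta}(w-c)^2}d\hat\varphi(s)\,dc.
\]
Put $T=t^{2n+1}$ and define $\tilde P$ by
\[
iT\tilde P=itP+isw-t^{2\delta}(w-c)^2.
\]
These symbols form a bounded subset of $C^\infty(\Omega)$, and $\Im\tilde P\ge0$.

Apply Theorem 4.1 to $\tilde P$ at time $T$, with its $\varepsilon$ so small that $T^\varepsilon\le t^\delta$. If $|T\tilde P-T\ell|\le t^\delta$, then $|w-c|\le t^{-\delta/2}$. Hence $1/8\le|w|\le5$ and $|tP-T\ell|\le6t^\delta$. By (4.2) with $\Delta=6t^{\delta-1}$,
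\[
N(\chi e^{iT\tilde P})\le C2^{j\theta/2}t^{-n\theta/2+C'\delta},
\]
with $C'$ absolute. Integrate in $s$ and $c$, sum in $j$, and take $\delta$ small.

For the last assertion, take $\chi\ge0$ radial, supported near the unit sphere and equal to $1$ on it. There $|H|$ is a smooth positive multiple of $|y|^{n-1}$, where $y=|\xi|^2-1$. The Gaussian test with $A=I$ and $\eta=x=0$ gives
\[
\int b(y)|y|^{(n-1)\theta/2}e^{ity^2}dy\sim c\,t^{-1/2-(n-1)\theta/4},
\]
with $b$ smooth, $b(0)>0$ and $c\ne0$. This exceeds $t^{-n\theta/2}$ by a power of $t$ when $\theta>2/(n+1)$. \eop

Finally we return to $(*)$ with a complex potential.

\st{Corollary 4.4}{Let $P$ be as in Corollary 2.6, let $1<p<2$, and suppose that $\alpha=n\theta/m<\kappa_p$. If $V\in L^{1/\theta}(\R^n)$ and $u_0\in L^p(\R^n)$, then the Duhamel equation for $(*)$ has a solution with
\[
\|u(t,\cdot)\|_{L^{p'}}\le Ce^{C|t|}|t|^{-\alpha}\|u_0\|_{L^p}\quad\text{for }t\ne0.
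\]}

\pf We have $\alpha<\min(\gamma_p,1)$, and $V$ maps $L^{p'}$ into $L^p$. By Corollary 2.6, the $l$-th term of the Dyson series has $L^{p'}$ norm at most
\[
\frac{C^{l+1}|t|^{(l+1)(1-\alpha)-1}}{\Gamma((l+1)(1-\alpha))}\,\|u_0\|_{L^p}.
\]
Summing over $l\ge0$ gives the result. \eop

We close with a comparison.

1) The results of [23, 22] require $P$ to be homogeneous and elliptic, and [23] requires convexity. Theorem 2.4 and Corollary 2.5 need none of this, allow dissipation, and give the critical exponents. On the other hand, [23, 22] allow $n\ge4$ and pairs $(p,q)$ off the line of duality.

2) Corollary 2.6 with $m=1$ covers the operators of [19, 10, 1], with no condition on the principal curvatures or the height. Those papers express the exponent through Newton polyhedra, whereas we express it through Gaussians or, below the value $1$, through volumes. Theorem 2.4 also treats phases which depend on three variables in an essential way.

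3) The case $q=p'$ of Corollary 4.2(b) is $L^2$ restriction to the graph of $P$. So the corollary gives a mixed norm counterpart of [11] for all smooth hypersurfaces in $\R^4$. The endpoint, which is obtained in [11] for analytic surfaces in $\R^3$, is not reached here.

4) Li [14] proved restriction estimates with the affine weight for smooth surfaces in $\R^3$. Theorem 4.3 is a fixed-time estimate with the corresponding weight, it holds in one more dimension, and its range of $p$ cannot be enlarged.

\begin{thebibliography}{99}
\bibitem{1} I. Akramov and I. A. Ikromov, {\it Sharp estimates for convolution operators associated to hypersurfaces in $\R^3$ with height $h\le2$}, arXiv:2403.04413.
\bibitem{2} M. Balabane and H. A. Emami-Rad, {\it $L^p$ estimates for Schr\"odinger evolution equations}, Trans. Amer. Math. Soc. {\bf 292} (1985) 357-373.
\bibitem{3} S. Basu, S. Guo, R. Zhang, and P. Zorin-Kranich, {\it A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.
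\bibitem{4} S. Basu, R. Pollack, and M.-F. Roy, {\it Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, Berlin, 2006.
\bibitem{5} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces}, Springer, Berlin, 1976.
\bibitem{6} J. Bourgain and C. Demeter, {\it The proof of the $l^2$ decoupling conjecture}, Ann. Math. {\bf 182} (2015) 351-389.
\bibitem{7} Q. Deng and X. Meng, {\it The $H^p$-$H^q$ estimates for a class of dispersive equations with finite type geometry}, Ann. Appl. Math. {\bf 41} (2025) 77-111.
\bibitem{8} P. G\'erard, {\it Microlocal defect measures}, Comm. Partial Differential Equations {\bf 16} (1991) 1761-1794.
\bibitem{9} R. Hardt, P. Lambrechts, V. Turchin, and I. Voli\'c, {\it Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. {\bf 11} (2011) 2477-2545.
\bibitem{10} I. A. Ikromov and D. I. Ikromova, {\it On the sharp estimates for convolution operators with oscillatory kernel}, arXiv:2303.06446.
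\bibitem{11} I. A. Ikromov and D. M\"uller, {\it Fourier Restriction for Hypersurfaces in Three Dimensions and Newton Polyhedra}, Princeton Univ. Press, Princeton, 2016.
\bibitem{12} I. A. Ikromov and G. Toshpulatov, {\it Sharp estimates for the Fourier transform of surface-carried measures and maximal operators associated with hypersurfaces in $\R^4$ with vanishing Gaussian curvature}, arXiv:2602.18163.
\bibitem{13} C. E. Kenig, G. Ponce, and L. Vega, {\it Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. {\bf 40} (1991) 33-69.
\bibitem{14} J. Li, {\it $L^2$ affine Fourier restriction theorems for smooth surfaces in $\R^3$}, arXiv:2210.15015.
\bibitem{15} J. Li and T. Yang, {\it Decoupling for smooth surfaces in $\R^3$}, preprint, 2021.
\bibitem{16} E. H. Lieb, {\it Gaussian kernels have only Gaussian maximizers}, Invent. Math. {\bf 102} (1990) 179-208.
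\bibitem{17} A. Miyachi, {\it On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo {\bf 28} (1981) 267-315.
\bibitem{18} D. M. Oberlin, {\it Affine dimension: measuring the vestiges of curvature}, Michigan Math. J. {\bf 51} (2003) 13-26.
\bibitem{19} M. Sugimoto, {\it Estimates for hyperbolic equations of space dimension 3}, J. Funct. Anal. {\bf 160} (1998) 382-407.
\bibitem{20} T. Tao, A. Vargas, and L. Vega, {\it A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. {\bf 11} (1998) 967-1000.
\bibitem{21} H. Whitney, {\it Tangents to an analytic variety}, Ann. Math. {\bf 81} (1965) 496-549.
\bibitem{22} X. Yao and Q. Zheng, {\it Oscillatory integrals and $L^p$ estimates for Schr\"odinger equations}, J. Differential Equations {\bf 244} (2008) 741-752.
\bibitem{23} Q. Zheng, X. Yao, and D. Fan, {\it Convex hypersurfaces and $L^p$ estimates for Schr\"odinger equations}, J. Funct. Anal. {\bf 208} (2004) 122-139; arXiv:math/0403321.
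\bibitem{24} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer, Dordrecht, 1989.
\end{thebibliography}
\end{document}
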